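# Conductors and test ideals beyond quasi-Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura proved that the conductor and the parameter test ideal of a quasi-Gorenstein complete local domain lie in no parameter ideal and in no proper ideal of finite projective dimension. We replace the quasi-Gorenstein hypothesis by a sharp condition on the trace ideal $\mathfrak t$ of the canonical module. For a complete $(S_2)$ domain, it suffices that $\mathfrak t^n\not\subseteq\mathfrak m^{n+1}$ for all $n$. In particular, the Huneke–Swanson question on conductors has a positive answer for nearly Gorenstein rings. We also strengthen Kimura's theorem on traces of big Cohen–Macaulay modules to an exact formula, and determine the $F$-ideals contained in such ideals over any local ring of prime characteristic.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring of dimension $d$. For modules $M$ and $X$, put $\operatorname{tr}_X(M)=\sum_{f\in\operatorname{Hom}(M,X)}f(M)$. We write $\omega$ for the canonical module of $\widehat R$ and set
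$$\mathfrak t=\operatorname{tr}_{\widehat R}(\omega).$$
The ring is *quasi-Gorenstein* if $\omega\cong\widehat R$. A Cohen–Macaulay ring is *nearly Gorenstein* if $\mathfrak m\widehat R\subseteq\mathfrak t$ [HHS]. In prime characteristic, the *test ideal* is $\bigcap_J(J:J^*)$, taken over all ideals $J$. It is contained in the *parameter test ideal*, where $J$ runs over parameter ideals only.

**Definition.** A complex $F=(0\to F_s\to\cdots\to F_0\to0)$ of finite free modules is *admissible* if
$$\dim H^i(F^*)\le d-i\quad\text{for all }i,$$
where $F^*=\operatorname{Hom}_R(F,R)$ and $\dim 0=-\infty$. A module is *admissible* if it is $H_0(F)$ for such an $F$. An *admissible ideal* is a proper ideal $I$ such that $R/I$ is an admissible module.

Complexes satisfying the standard conditions on rank and height are admissible (§2). Thus admissible ideals include parameter ideals and proper ideals of finite projective dimension. Over a reduced ring of prime characteristic, they also include the proper ideals $I$ for which $R/I$ has finite phantom projective dimension [HH1, Theorem 9.8].

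### Previous results

Huneke and Swanson asked whether the conductor of an analytically unramified Cohen–Macaulay local domain is never contained in a parameter ideal [HS, Exercise 12.5]. For Gorenstein complete domains, Ikeda showed that this is equivalent to the monomial conjecture (see [K, §1]), which is now a theorem [An]. Asgharzadeh [As] proved the non-containment for analytically unramified quasi-Gorenstein rings. Smith [S2] proved the analogue for parameter test ideals of reduced complete Gorenstein rings. Dey and Dutta [DD] treated ideals of finite projective dimension using traces of big Cohen–Macaulay modules.

The strongest general results I know are those of Kimura [K].

* If $R$ is complete, $M$ is big Cohen–Macaulay, and $R/I\neq0$ is $H_0$ of a complex satisfying the standard conditions, then $\operatorname{tr}_\omega(M)\not\subseteq I\omega$. If $R$ is also a **quasi-Gorenstein domain**, then $I$ contains neither the conductor nor, in prime characteristic, the parameter test ideal [K, Theorem 1.4, Corollary 1.5].
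* If $R$ has prime characteristic and is Cohen–Macaulay, or excellent, reduced and equidimensional, then no nonzero $F$-ideal lies in a proper ideal of finite projective dimension [K, Theorem 1.3].

An example of Ma and Kimura [K, Example 2.9] shows that the Huneke–Swanson question has a negative answer in general. Some hypothesis on the ring is therefore needed.

### New results

**Theorem A.** *Suppose that $\widehat R$ is reduced and satisfies $(S_2)$, and that*
$$\mathfrak t^n\not\subseteq\mathfrak m^{n+1}\widehat R+\mathfrak p\quad\text{for all }n\ge1\text{ and all minimal primes }\mathfrak p\text{ of }\widehat R.\tag{$*$}$$
*Then no admissible ideal contains the conductor of $R$. If $R$ is complete, the same holds for $\operatorname{tr}_R(S)$, for every integral extension $R\subseteq S$, and in prime characteristic for the test ideal and the parameter test ideal.*

*For such rings, $(*)$ holds in each of the following cases:*

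1. *$R$ is quasi-Gorenstein;*
2. *$R$ is nearly Gorenstein;*
3. *$\mathfrak t$ is proper and $\operatorname{edim}(\widehat R/\mathfrak t)<d$;*
4. *$\widehat R$ is a domain, $\operatorname{gr}_{\mathfrak m}R$ is reduced, and $\mathfrak t\not\subseteq\mathfrak m^2\widehat R$.*

Quasi-Gorenstein rings satisfy $(S_2)$, so case 1 contains the positive results on conductors and parameter test ideals listed above. Section 5 shows that the theorem is sharp: the exponent $n+1$ cannot be replaced by $\lceil(1+\varepsilon)n\rceil$ for any $\varepsilon>0$, the bound in case 3 is optimal for every $d\ge2$, and $(S_2)$ cannot be dropped.

Theorem A follows from a statement that does not assume $(*)$. A bar over an ideal denotes integral closure.

**Theorem B.** *Let $R$ be complete, reduced and $(S_2)$, but not quasi-Gorenstein. There is a minimal prime $\mathfrak p$ with the following property. Let $\mathfrak c$ be the conductor, one of the ideals $\operatorname{tr}_R(S)$, or one of the test ideals in Theorem A. For every admissible ideal $I$ there is $n\ge1$ such that*
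$$\big((I:\mathfrak c)\,\mathfrak t\big)^n\subseteq\overline{\mathfrak m I^n}\qquad\text{after extension to }R/\mathfrak p.$$

The main tool is an elementwise form of Kimura's trace theorem.

**Theorem C.** *Let $R$ be any complete local ring, $M$ a big Cohen–Macaulay module and $N$ an admissible module. Then the kernel of*
$$N\otimes M\longrightarrow\prod_{f\in\operatorname{Hom}(M,\omega)}N\otimes\omega,\qquad z\longmapsto\big((1\otimes f)(z)\big)_f,$$
*is $\bigcap_n\mathfrak m^n(N\otimes M)$. It is zero if $M$ is $\mathfrak m$-adically complete. In particular, for every admissible ideal $I$,*
$$I\omega:_R\operatorname{tr}_\omega(M)=\bigcap_{n\ge1}\big((I+\mathfrak m^n)M:_RM\big).\tag{1}$$

Kimura's theorem says that the left side of (1) is proper. This follows from the term $n=1$ on the right.

In prime characteristic, let $H=H^d_{\mathfrak m}(R)$. An ideal $J$ is an *$F$-ideal* if $0:_HJ$ is stable under Frobenius. The parameter test module $\tau(\omega)\subseteq\omega$ is the annihilator of $0^*_H$ under Matlis duality.

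**Theorem D.** *Let $R$ be any local ring of prime characteristic, and let $I$ be admissible.*

1. *The only Frobenius-stable submodule of $H$ containing $0:_HI$ is $H$. Hence an ideal $J\subseteq I$ is an $F$-ideal if and only if $JH=0$.*
2. *If $R$ is a complete domain, then $I\omega:_R\tau(\omega)=I^*$.*

Under either hypothesis of [K, Theorem 1.3], $\widehat R$ is unmixed and $H$ is faithful, so part 1 contains that theorem. For Gorenstein rings and ideals of finite projective dimension, part 2 is due to Vraciu [V, Theorem 1].

## 2. Proof of Theorem C

### Preliminaries

Suppose $F$ satisfies the standard conditions on rank and height. For each prime $\mathfrak q$, the complex $F_{\mathfrak q}$ is quasi-isomorphic to a finite free complex in homological degrees at most $\operatorname{ht}\mathfrak q$ [K, Lemma 3.5]. So $H^i(F^*)$ is supported in height at least $i$, and $F$ is admissible.

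Admissibility is preserved by completion and by removing contractible summands. For an admissible ideal $I$ we may therefore take $F$ *minimal*, meaning $\partial F\subseteq\mathfrak mF$. Then $F_0=R$ and $\partial F_1=I$.

A module $M$ is *big Cohen–Macaulay* if $M\ne\mathfrak mM$ and some system of parameters is a regular sequence on $M$. In that case $H^i_{\mathfrak m}(M)\neq0$ exactly for $i=d$. The completion $\widehat M$ is then big Cohen–Macaulay for every system of parameters [BH, Corollary 8.5.3].

Let $R$ be complete, let $H=H^d_{\mathfrak m}(R)$, and let $E$ be the injective hull of $k$, so that $\omega=\operatorname{Hom}(H,E)$. For any module $X$ we have $H^d_{\mathfrak m}(X)=X\otimes H$. By adjunction, every map $H^d_{\mathfrak m}(X)\to E$ factors through $H^d_{\mathfrak m}(f)$ for some $f:X\to\omega$. Since $E$ is a cogenerator,
$$\bigcap_{f\in\operatorname{Hom}(X,\omega)}\ker H^d_{\mathfrak m}(f)=0.\tag{2}$$

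We record a standard consequence.

**Lemma 2.1.** *Let $S$ be a complete local domain, $M$ a big Cohen–Macaulay $S$-module, $J$ an ideal and $z\in S$. If $zM\subseteq JM$, then $z\in\overline J$.*

*Proof.* By (2), $T=\operatorname{tr}_{\omega_S}(M)$ is nonzero. It is finitely generated and torsion-free, and $zT\subseteq JT$. Apply the determinant trick. ∎

### Admissible complexes and complete modules

Let $C$ be the Čech complex on a system of parameters, in cohomological degrees $0,\dots,d$. Let $F$ be admissible and $N=H_0(F)$. By Grothendieck vanishing, $H^a_{\mathfrak m}(H^b(F^*))=0$ when $a+b>d$. Hence
$$H^j(C\otimes F^*)=0\quad\text{for }j>d.\tag{3}$$
Put $W=H^d(C\otimes F^*)$. For any module $X$,
$$H_i(F\otimes X)=\operatorname{Hom}_{D(R)}(F^*,X[-i]).$$
Taking $i=0$ and applying $H^d(C\otimes-)$ gives a map, natural in $X$,
$$\theta_X:N\otimes X\longrightarrow\operatorname{Hom}_R(W,H^d_{\mathfrak m}(X)).$$

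**Proposition 2.2.** *If $M$ is an $\mathfrak m$-adically complete big Cohen–Macaulay module, then $H_i(F\otimes M)=0$ for $i>0$, and $\theta_M$ is bijective.*

*Proof.* We use a case of Greenlees–May duality [GM], which we verify directly.

For $x\in\mathfrak m$, the endomorphism $(m_j)_j\mapsto(m_j-xm_{j+1})_j$ of $\prod_{j\ge0}M$ is bijective, because $M$ is complete and separated. This endomorphism computes $\mathbf R\operatorname{Hom}(R_x,M)$, which is therefore zero. Also
$$\mathbf R\operatorname{Hom}_R(C\otimes F^*,M_x)=\mathbf R\operatorname{Hom}_{R_x}(C_x\otimes F^*,M_x)=0,$$
since $C_x$ is exact.

The cone of $C\to R$ is quasi-isomorphic to a bounded complex of finite sums of modules $R_x$ with $x\in\mathfrak m$. So both maps
$$\mathbf R\operatorname{Hom}(F^*,M)\to\mathbf R\operatorname{Hom}(C\otimes F^*,M)\leftarrow\mathbf R\operatorname{Hom}(C\otimes F^*,C\otimes M)$$
are isomorphisms. Since $C\otimes M\simeq H^d_{\mathfrak m}(M)[-d]$, the functor $C\otimes-$ induces bijections
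$$H_i(F\otimes M)\cong\operatorname{Hom}_{D(R)}\big(C\otimes F^*,\,H^d_{\mathfrak m}(M)[-d-i]\big).$$
By (3), the right side is zero for $i>0$ and is $\operatorname{Hom}(W,H^d_{\mathfrak m}(M))$ for $i=0$. ∎

*Proof of Theorem C.* Let $z$ be in the kernel, and let $\widehat z$ be its image in $N\otimes\widehat M$. Every $f:\widehat M\to\omega$ restricts to $M$, so $(1\otimes f)(\widehat z)=0$. By naturality,
$$H^d_{\mathfrak m}(f)\circ\theta_{\widehat M}(\widehat z)=0\quad\text{for all }f.$$
By (2), $\theta_{\widehat M}(\widehat z)=0$. By Proposition 2.2, $\widehat z=0$. This proves injectivity for complete $M$.

In general, $M\to M/\mathfrak m^nM$ factors through $\widehat M$, so $z\in\mathfrak m^n(N\otimes M)$ for all $n$. Conversely, any such element lies in the kernel, by Krull's intersection theorem for $N\otimes\omega$.

For (1), take $N=R/I$. An element $c$ belongs to the left side exactly when the class of $cm$ lies in the kernel for every $m\in M$. ∎

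## 3. Proofs of Theorems A and B

Until the proof of Theorem A, $R$ is complete, reduced and $(S_2)$. We use the following standard facts [Ao, HH4]. The ring $R$ is equidimensional. The module $\omega$ is torsion-free of rank one and satisfies $(S_2)$. The map $R\to\operatorname{End}_R(\omega)$ is an isomorphism.

Identify $\omega$ with a fractional ideal in the total ring of fractions $K$, and put $\omega^{-1}=R:_K\omega$. Then $\mathfrak t=\omega\,\omega^{-1}$.

For a minimal prime $\mathfrak p$, let $A$ be the normalization of $R/\mathfrak p$. It is a complete normal local domain of dimension $d$, finite over $R$. Let $A^+$ be its absolute integral closure. A *big Cohen–Macaulay $A^+$-algebra* is an $A^+$-algebra that is big Cohen–Macaulay as an $R$-module.

### Reduction to the trace of an algebra

This reduction follows the approach of [DD] and [K].

**Lemma 3.1.** *For each minimal prime $\mathfrak p$ there is an $\mathfrak m$-adically complete big Cohen–Macaulay $A^+$-algebra $B$ such that $\operatorname{tr}_R(B)$ is contained in every ideal $\mathfrak c$ listed in Theorem B.*

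*Proof.* If $\phi:S\to B$ is a map of $R$-algebras, then $\operatorname{tr}_R(B)\subseteq\operatorname{tr}_R(S)$. Indeed, for $h:B\to R$ and $b\in B$, the map $s\mapsto h(b\phi(s))$ sends $1$ to $h(b)$. In particular, we may construct $B$ first and complete it afterwards.

Any integral extension $S$ of $R$ maps to $A^+$, by choosing a prime over $\mathfrak p$. The conductor is $\operatorname{tr}_R(\overline R)$. So for these ideals, any big Cohen–Macaulay $A^+$-algebra will do.

Such algebras exist. For each finite extension $A\subseteq A'\subseteq A^+$, choose an $A'$-algebra $B_{A'}$ that is big Cohen–Macaulay for a fixed system of parameters of $R$ [HH2, HH5, An]. Then
$$\varinjlim_{A'}\ \prod_{A''\supseteq A'}B_{A''}$$
is an $A^+$-algebra with the same property.

In characteristic $p$, we use instead a construction of Gabber. Choose a test element $c\ne0$ of $R/\mathfrak p$ [HH3, Theorem 6.1], and put
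$$\mathbf c=(c^{1/p^e})_{e\ge0},\qquad B=\Big(\prod_{e\ge0}A^+\Big)[1/\mathbf c].$$
Since $A^+$ is big Cohen–Macaulay [HH2], a system of parameters is weakly regular on $B$. If $\mathfrak mB=B$, then $c^{r/p^e}\in\mathfrak mA^+$ for a fixed $r$ and all $e$. A real valuation centered on $\mathfrak m$ rules this out. So $B$ is big Cohen–Macaulay.

If $z\in J^*$, then $c^{1/p^e}z\in JA^+$ for all $e$, so $z\in JB$. Hence $z\operatorname{tr}_R(B)\subseteq J$. Thus $\operatorname{tr}_R(B)$ lies in the test ideal. ∎

### Choosing the component

**Lemma 3.2.** *If $R$ is not quasi-Gorenstein, there is a minimal prime $\mathfrak p$ such that, for every $b\in\omega^{-1}$, the ideal $b\omega A$ lies in a prime of $A$ of height at most one.*

*Proof.* Suppose not. Let $A_1,\dots,A_l$ be the normalizations of the components of $R$. For each $i$, choose $b_i\in\omega^{-1}$ such that $b_i\omega A_i$ lies in no prime of height at most one. Then $b_i\neq0$ in $\operatorname{Frac}A_i$. Moreover $(b_j/b_i)\,b_i\omega A_i\subseteq A_i$, and localizing at the height one primes gives $b_j/b_i\in A_i$.

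Put
$$R'=R[T]_{\mathfrak m[T]},\qquad \omega'=\omega\otimes R',\qquad b=\sum_jb_jT^j,\qquad J=b\omega'\subseteq R'.$$
The ring $A_i\otimes_RR'$ is local with residue field $k_i(T)$, where $k_i$ is the residue field of $A_i$. The polynomial $b/b_i\in A_i[T]$ has a coefficient equal to $1$, so it is a unit in this ring. It follows that $b$ is a unit of $K\otimes R'$, so $J\cong\omega'$. It also follows that $J$ and $b_i\omega$ generate the same ideal in $A_i\otimes R'$.

Suppose $J\ne R'$, and let $\mathfrak Q$ be a prime minimal over $J$. Lift $\mathfrak Q$ to a prime of some $A_i\otimes R'$. Its contraction to $A_i$ contains $b_i\omega$, so has height at least two. By incomparability and flatness,
$$\operatorname{ht}\mathfrak Q\ge\operatorname{ht}(\mathfrak Q\cap R)\ge2.$$
Both $R'$ and $J\cong\omega'$ satisfy $(S_2)$, since $R\to R'$ is flat with regular fibres. The depth lemma now shows that $(R'/J)_{\mathfrak Q}$ has positive depth. This is impossible for a nonzero module of finite length.

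Hence $\omega'\cong R'$. So $\omega$ is cyclic and faithful, and $R$ is quasi-Gorenstein, a contradiction. ∎

### The key step

**Proposition 3.3.** *Let $\mathfrak p$ be as in Lemma 3.2, let $B$ be an $\mathfrak m$-adically complete big Cohen–Macaulay $A^+$-algebra, and let $I$ be admissible. Then*
$$\big(I:\operatorname{tr}_R(B)\big)\,\mathfrak t\,B\subseteq I\sqrt{\mathfrak mB}.$$

*Proof.* Fix $c\in R$ with $c\operatorname{tr}_R(B)\subseteq I$.

**Step 1: every $R$-linear map $g:\omega\to B$ satisfies $c\,g(\omega)\subseteq IB$.**

Let $f:B\to\omega$ be $R$-linear. Since $\operatorname{End}(\omega)=R$, there is an $R$-linear map $h:B\to R$ defined by
$$h(s)\,a=f(s\,g(a))\qquad(s\in B,\ a\in\omega).$$
Then $f(c\,g(a))=c\,h(1)\,a\in I\omega$. This holds for every $f$, so Theorem C gives $c\,g(a)\in IB$.

**Step 2: constructing maps $\omega\to B$ by taking roots.**

Fix $a\in\omega$ and $b\in\omega^{-1}$. We must show that $cba\in I\sqrt{\mathfrak mB}$. We may assume that $b\ne0$ in $\operatorname{Frac}A$. Then $b\omega A$ is a nonzero ideal inside a height one prime $\mathfrak q$ of $A$.

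Choose $0\ne x\in\mathfrak q$. Since $\mathfrak q$ is associated to $A/xA$, we have $\mathfrak q=xA:y$ for some $y\in A$. Thus
$$y\notin xA,\qquad (y/x)\,b\omega A\subseteq A.$$
The ideal $xA$ is integrally closed. By the valuative criterion [HS, Theorem 6.8.3], there is a discrete rank one valuation $v$, centered on the maximal ideal of $A$, with $v(y)<v(x)$. Extend $v$ to a $\mathbb Q$-valued valuation on $\operatorname{Frac}A^+$. It is nonnegative on $A^+$.

Choose $r\geq1$ with $v(y)/r<v(\mathfrak mA)$, and choose $\xi,\eta\in A^+$ with $\xi^r=x$ and $\eta^r=y$. Then
$$v(\eta)<\min\{v(\xi),\,v(\mathfrak mA)\}.\tag{4}$$
For $z\in b\omega A$ we have $(\eta z/\xi)^r=(yz/x)z^{r-1}\in A$, so $\eta z/\xi\in A^+$. Hence multiplication by $b$ and by $\eta b/\xi$ define $R$-linear maps $\omega\to A^+$. Composing with $A^+\to B$ gives
$$g,g':\omega\to B\qquad\text{with}\qquad\eta g=\xi g'.$$

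**Step 3: using the syzygies of $I$.**

Let $F$ be a minimal admissible complex with $H_0(F)=R/I$, and fix a basis of $F_1$. By Step 1, there are $u,u'\in F_1\otimes B$ with
$$\partial u=c\,g(a)=cba,\qquad\partial u'=c\,g'(a).$$
Then $\eta u-\xi u'$ is a cycle. It is a boundary by Proposition 2.2, so it lies in $\mathfrak m(F_1\otimes B)$ by minimality. Each coordinate $u_j$ of $u$ therefore satisfies
$$\eta u_j\in\xi B+\mathfrak mB.$$

Suppose $u_j\notin\sqrt{\mathfrak mB}$. Then $B'=B[1/u_j]$ satisfies $B'\neq\mathfrak mB'$, so it is big Cohen–Macaulay over the complete local domain $S=A[\xi,\eta]$. We have $\eta B'\subseteq(\xi,\mathfrak m)B'$. By Lemma 2.1, $\eta$ is integral over $(\xi,\mathfrak m)S$. This contradicts (4).

So all $u_j$ lie in $\sqrt{\mathfrak mB}$, and $cba=\partial u\in I\sqrt{\mathfrak mB}$. ∎

*Proof of Theorem B.* Choose $\mathfrak p$ by Lemma 3.2 and $B$ by Lemma 3.1. Put $\mathfrak j=(I:\mathfrak c)\mathfrak t$. Since $\operatorname{tr}_R(B)\subseteq\mathfrak c$, Proposition 3.3 gives $\mathfrak jB\subseteq I\sqrt{\mathfrak mB}$.

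As $\mathfrak j$ is finitely generated, $\mathfrak jB\subseteq I\mathfrak b$ for a finitely generated ideal $\mathfrak b\subseteq\sqrt{\mathfrak mB}$. Choose $n$ with $\mathfrak b^n\subseteq\mathfrak mB$. Then $\mathfrak j^nB\subseteq\mathfrak mI^nB$. Apply Lemma 2.1 over $R/\mathfrak p$. ∎

*Proof of Theorem A.* First let $R$ be complete. Suppose that one of the listed ideals $\mathfrak c$ lies in an admissible ideal $I$.

If $R$ is quasi-Gorenstein, Lemma 3.1 gives $\operatorname{tr}_R(B)\subseteq I$. This contradicts (1).

Otherwise, Theorem B gives $\mathfrak t^n\subseteq\overline{\mathfrak m^{n+1}}$ in $R/\mathfrak p$ for some $n$ and $\mathfrak p$. An ideal is a reduction of its integral closure. So there is $r$ such that, in $R/\mathfrak p$,
$$\mathfrak t^{nj}\subseteq\mathfrak m^{(n+1)(j-r)}\quad\text{for all }j\ge r.$$
For large $j$ we have $(n+1)(j-r)\ge nj+1$, contradicting $(*)$.

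For general $R$, the normalization $\overline R$ is finite because $\widehat R$ is reduced. The conductor $\operatorname{tr}_R(\overline R)$ extends to $\operatorname{tr}_{\widehat R}(\overline R\otimes\widehat R)$, and $I\widehat R$ is admissible. The complete case applies.

It remains to check cases 1–4, and we may assume $R$ complete. Suppose $(*)$ fails at $\mathfrak p$. Then $\mathfrak t\subseteq\mathfrak m$, and the image of $\mathfrak t$ in degree one of $G=\operatorname{gr}_{\mathfrak m}(R/\mathfrak p)$ is nilpotent. This excludes cases 1 and 4. It also shows that $G_{\rm red}$ is generated over $k$ by $\operatorname{edim}(R/\mathfrak t)$ elements. Hence
$$d=\dim G\le\operatorname{edim}(R/\mathfrak t),$$
which excludes case 3. Case 2 follows from cases 1 and 3, since $R$ is a field when $d=0$. ∎

## 4. Proof of Theorem D

Let $\Phi$ denote the Frobenius action on $H$, and write $q=p^e$.

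**Part 1.** Completion changes neither $H$, nor its submodules, nor $\Phi$. So assume $R$ complete. Let $L\subseteq H$ be $\Phi$-stable and contain $0:_HI$.

Take a minimal admissible $F$ with $H_0(F)=R/I$, and let $F^{(e)}$ be its base change along the $e$-th Frobenius. Projection onto degree zero, $(F^{(e)})^*\to R$, induces
$$\pi_e:H^d\big(C\otimes(F^{(e)})^*\big)\to H.$$
For $e=0$, this projection is the class of $1$ in $\operatorname{Hom}_{D(R)}(F^*,R)=R/I$. So $I\pi_0=0$, and $\operatorname{im}\pi_0\subseteq L$.

The complexes $C\otimes F^*$ and $C$ are bounded complexes of flat modules with no cohomology above degree $d$, by (3). Their $d$-th cohomology therefore commutes with base change. Thus $\operatorname{im}\pi_e$ is the $R$-span of $\Phi^e(\operatorname{im}\pi_0)$, and so lies in $L$.

Let $f\in\omega=\operatorname{Hom}(H,E)$ vanish on $L$. It suffices to show $f=0$. The complex $\operatorname{Hom}(C,E)[-d]$ has finitely generated cohomology. Choose a bounded complex $D$ of finitely generated modules quasi-isomorphic to it. The Matlis dual of $\pi_e$ is the map
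$$\omega=H^0(D)\to H^0(F^{(e)}\otimes D)$$
induced by $R=F^{(e)}_0\subseteq F^{(e)}$. It kills $f$.

Compose with the augmentation $F^{(e)}\to R/I^{[q]}$. We find that a fixed cocycle representing $f$ lies in
$$\operatorname{im}(D^{-1}\to D^0)+I^{[q]}D^0\quad\text{for every }q.$$
By Krull's intersection theorem, $f=0$. Hence $L=H$.

If $J\subseteq I$ is an $F$-ideal, take $L=0:_HJ$ to get $JH=0$. Conversely, any ideal killing $H$ is an $F$-ideal.

**Part 2.** Fix a test element $c\neq0$. By Smith's theorem [S1], $0^*_H=\ker(H\to H\otimes R^+)$. Dually, $\tau(\omega)=\operatorname{tr}_\omega(R^+)$; see [K, proof of Corollary 3.11].

Suppose $z\tau(\omega)\subseteq I\omega$. By (1),
$$z\in(I+\mathfrak m^n)R^+\cap R\subseteq(I+\mathfrak m^n)^*\quad\text{for all }n.$$
Thus $cz^q\in\bigcap_n(I^{[q]}+\mathfrak m^n)=I^{[q]}$ for all $q$, and $z\in I^*$.

Conversely, let $z\in I^*$ and $\alpha\in0:_HI$. The ideal $I^{[q]}$ kills $\Phi^e(\alpha)$, so $c\Phi^e(z\alpha)=cz^q\Phi^e(\alpha)=0$. Hence $z\alpha\in0^*_H$. For $f\in\tau(\omega)$, it follows that $zf$ vanishes on $0:_HI$. By Matlis duality, $zf\in I\omega$. ∎

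## 5. Sharpness

Let $k$ be any field. In prime characteristic, the parameter test ideal of a reduced ring lies in the conductor [K, Remark 2.2]. So the first two examples apply to test ideals as well.

### 5.1. The exponent and the embedding dimension bound are optimal

Let $r\ge4$ be even, and let $R_0=k[[s^r,s^{r-1}t,\dots,t^r]]$, with maximal ideal $\mathfrak m_0$. Set
$$\alpha=\frac{r(r-3)}{r-1},\qquad\beta=\frac r{r+1},\qquad X=s^\alpha,\qquad Y=t^\beta,\qquad R=R_0[X,Y].$$
Both fractions are in lowest terms. So the monomials $X^iY^j$, for $0\le i<r-1$ and $0\le j<r+1$, have distinct exponents modulo $\mathbb Z^2$. They form an $R_0$-basis of $R$, and
$$R\cong R_0[X,Y]/\big(X^{r-1}-(s^r)^{r-3},\ Y^{r+1}-t^r\big).$$
Thus $R$ is a two-dimensional complete Cohen–Macaulay domain, and $Q=(X,Y)$ is a parameter ideal.

Since $\operatorname{Hom}_{R_0}(R,R_0)\cong R$, the canonical module of $R$ is extended from that of $R_0$:
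$$\omega=(s^it^{r-i}:1\le i\le r-1)R.$$
Both $s/t$ and $t/s$ lie in $\omega^{-1}$, so $\mathfrak m_0R\subseteq\mathfrak t$.

**Claim.** *The conductor $\mathfrak C$ is contained in $Q$.*

Put $\mu_i=s^it^{r-i}/Y$ for $1\le i\le r-2$, and $\mu_{r-1}=s^{r-1}t/X$. Since $\beta\le1$ and $\alpha\le r-2$, both exponents of every $\mu_i$ are at least $1$. Therefore
$$\frac{\mu_i}{s^{r-1}t}\in\overline R[1/s^r],\qquad\frac{\mu_i}{st^{r-1}}\in\overline R[1/t^r].$$
As $\omega$ has depth two,
$$\mathfrak C\mu_i\subseteq\omega[1/s^r]\cap\omega[1/t^r]=\omega.$$
Each generator of $\omega$ is $X\mu_i$ or $Y\mu_i$ for some $i$, so $\mathfrak C\omega\subseteq Q\omega$. The module $\omega/Q\omega$ is faithful over $R/Q$, which proves the claim.

Now give $s$ and $t$ the weights $1/\alpha$ and $1/\beta$. The resulting valuation has $v(\mathfrak m)=1$ and $v(s^r)=(r-1)/(r-3)$. Since $s^r\in\mathfrak t$, whenever $2/(r-3)<\varepsilon$ we get
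$$\mathfrak t^n\not\subseteq\mathfrak m^{\lceil(1+\varepsilon)n\rceil}\quad\text{for all }n\ge1.$$
So this weakening of $(*)$ does not suffice for any $\varepsilon>0$.

Also $\operatorname{edim}(R/\mathfrak t)\le2$, and equality holds by Theorem A. Adjoining $d-2$ power series variables gives a $d$-dimensional Cohen–Macaulay domain with $\operatorname{edim}(R/\mathfrak t)=d$ whose conductor lies in a parameter ideal.

### 5.2. Condition $(S_2)$ is needed

In $V=k[[s,t]]$, put $x=s^2$, $y=s^7$, $w=t^3$ and $z=t^7$. The subring $S=k[[x,y,w,z]]$ is a complete intersection with relations $y^2=x^7$ and $z^3=w^7$. Its normalization is $V$, and its conductor is $\mathfrak f=s^6t^{12}V$.

Let $\mathfrak a=(x+y,w^2)S$ and $u=z^2+wz$. Then
$$S/\mathfrak a=k[x,w,z]/(x^2,w^2,z^3),\qquad u^2\in\mathfrak a.$$
Let $R$ be the preimage in $S$ of the subalgebra $k[x,w,u]\subseteq S/\mathfrak a$. It is a complete local domain, finite over $k[[x,w]]$.

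Since $S/R$ has finite length, $\omega_R\cong S$. Thus $x+y\in\mathfrak a\subseteq\mathfrak t$. The weights $v(s)=3$ and $v(t)=2$ give $v(x+y)=6=v(\mathfrak m)$. So $(*)$ holds.

The only monomials of $\mathfrak f$ outside $\mathfrak a$ are $yz^2$ and $ywz^2$. Modulo $\mathfrak a$ they equal $-xz^2$ and $-xwu$. The first is not in $R$, and the second is. Hence an element of $\mathfrak f$ lies in $R$ exactly when its coefficient of $yz^2=s^7t^{14}$ vanishes.

The conductor $\mathfrak C$ of $R$ is an ideal of $V$ inside $\mathfrak f\cap R$. So its elements involve no monomial dividing $s^7t^{14}$, which gives $\mathfrak C\subseteq(x,w)\mathfrak f$. Finally, $\mathfrak f=(\mathfrak f\cap R)+k\,yz^2$, and
$$xyz^2=x\cdot yu-w\cdot xyz,\qquad wyz^2=w\cdot\big(yu-(x+y)wz\big)+x\cdot w^2z.$$
Here $yu\in R$, while $xyz$, $(x+y)wz$ and $w^2z$ lie in $\mathfrak a$. Therefore $\mathfrak C$ lies in the parameter ideal $(x,w)R$.

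### 5.3. Theorem A does not extend to traces of modules

Over a complete quasi-Gorenstein ring, $\operatorname{tr}_R(M)$ lies in no admissible ideal, for every big Cohen–Macaulay *module* $M$. This fails for nearly Gorenstein rings, so the algebra structure used in §3 is essential.

Let $P=k[a_ib_j:1\le i\le2,\ 1\le j\le3]$ be the Segre ring of $\mathbb P^1\times\mathbb P^2$, with homogeneous maximal ideal $\mathfrak m$. Its canonical module is isomorphic to the ideal $(a_1b_1,a_2b_1)$. Multiplying by the fractions $b_j/b_1$ shows that its trace contains $\mathfrak m$.

The module
$$M=(a_1^2,a_1a_2,a_2^2)P=\bigoplus_nH^0(\mathbb P^1\times\mathbb P^2,\mathcal O(n+2,n))$$
is maximal Cohen–Macaulay by the Künneth formula. A map $M\to P$ is multiplication by a rational function $\phi$ with $\phi a_1^2,\phi a_2^2\in P$. Such a $\phi$ is a polynomial whose terms have bidegrees $(j,j+2)$. Thus $\operatorname{tr}_P(M)\subseteq\mathfrak m^2$.

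On the other hand, for
$$Q=(a_1b_1,\ a_1b_2-a_2b_1,\ a_1b_3-a_2b_2,\ a_2b_3)$$
we have $P/Q\cong k[Y,Z]/(Y,Z)^2$. So $Q$ is a parameter ideal containing $\mathfrak m^2$. Completing at $\mathfrak m$ gives the example.
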